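\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\conv}{conv}

\title{A coupling proof of the quenched invariance principle for random walk in time-dependent balanced random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the quenched central limit theorem of Deuschel, Guo and Ram\'irez for balanced random walks in time-dependent ergodic environments, in discrete and in continuous time. An elementary coupling inequality takes the place of the parabolic maximum principle, and the environment is not periodized. In discrete time, the return probability drops out of the moment condition.
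\end{abstract}

\section{Introduction}

Deuschel, Guo and Ram\'irez \cite{DGR-18} proved a quenched central limit theorem (QCLT) for random walks in random environment (RWRE) when the environment is balanced, time-dependent and ergodic, and satisfies a moment condition. Such a walk is a martingale, so the difficulty is to construct an absolutely continuous invariant measure for the environment seen from the walk. They do this by periodizing the environment and applying a parabolic maximum principle.

Here the measure is obtained from one monotone quantity: the largest covariance that the position of the walk can have with a uniform point of the unit cube. After $N$ steps this quantity is at most $C\sqrt N$. An explicit coupling shows that it increases quickly whenever the law of the walk is concentrated. Hence the law is spread out at most times, and H\"older's inequality does the rest.

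\subsection{Discrete time RWRE}

Fix $d\ge1$ and a finite set $U\subset\Z^d$ which spans $\R^d$. An \emph{environment} is an array
\[
\omega=\{\omega_n(x,e):n\ge0,\ x\in\Z^d,\ e\in U\}
\]
of strictly positive numbers with $\sum_{e\in U}\omega_n(x,e)=1$. These are the elliptic environments of \cite{DGR-18}. Under the \emph{quenched law} $P_\omega$, the walk starts at $X_0=0$ and, if $X_n=x$, moves to $x+e$ with probability $\omega_n(x,e)$. We write
\[
p_n(x)=p_n^\omega(x):=P_\omega(X_n=x).
\]
The environment has law $\P$, with expectation $\E$. We always assume that $\P$ is preserved by the shifts
\[
(\theta_{n,x}\omega)_m(y,e):=\omega_{n+m}(x+y,e),\qquad n\ge0,\ x\in\Z^d .
\]
A family of shifts is \emph{ergodic} if $\P(B)\in\{0,1\}$ for each measurable $B$ such that $\theta^{-1}B=B$ for all $\theta$ in the family. The \emph{environmental process} is the Markov chain $\bar\omega_n:=\theta_{n,X_n}\omega$. When $\omega$ has law $\nu$, the joint law of $(\omega,X)$ is denoted by $P_\nu$, with expectation $E_\nu$. We abbreviate $P_\P$ and $E_\P$ to $P$ and $E$.

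A finitely supported function $q:\Z^d\to[0,\infty)$ is \emph{balanced} if $\sum_zq(z)z=0$. Its ellipticity is measured by
\[
V(q):=\bigl|\conv\{q(z)z:z\in\Z^d\}\bigr|,
\]
the Lebesgue measure of a convex hull. The law $\P$ is \emph{balanced} if each $\omega_n(x,\cdot)$, extended by zero outside $U$, is almost surely balanced.

\begin{theorem}\label{discrete}
Let $\P$ be balanced and let $\{\theta_{1,e}:e\in U\}$ be ergodic. Suppose that
\begin{equation}\label{moment}
\E\bigl[1/V(p_k)\bigr]<\infty\qquad\text{for some }k\ge1 .
\end{equation}
\begin{itemize}
\item[(i)] There is exactly one probability measure $\nu\ll\P$ which is invariant for the environmental process.
\item[(ii)] For $\P$-almost every $\omega$, under $P_\omega$, the process $X_{[n\cdot]}/\sqrt n$ converges in law to a Brownian motion with the deterministic non-degenerate covariance matrix
\begin{equation}\label{cov}
A:=\sum_{e\in U}ee^{\mathsf T}\int\omega_0(0,e)\dd\nu .
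\end{equation}
\end{itemize}
\end{theorem}

For static nearest-neighbor environments the QCLT is due to Lawler \cite{L-82} under uniform ellipticity, following Papanicolaou and Varadhan \cite{PV-82}. Guo and Zeitouni \cite{GZ-12} proved it under a moment condition, and Berger and Deuschel \cite{BD-14} for non-elliptic i.i.d.\ environments. All of these proofs use maximum principles of Aleksandrov--Bakel'man--Pucci type. For uniformly elliptic time-dependent environments, Deuschel and Guo \cite{DG-17} recover $\nu$ as a limit of occupation measures. They do not periodize, but they still use the maximum principle.

\begin{rmk}
The hypothesis of \cite[Theorem 1.1]{DGR-18} is that $\E[1/(p_k(0)V(p_k))]<\infty$ for some $k\ge1$. Since $p_k(0)\le1$, it implies \eqref{moment}. Thus Theorem~\ref{discrete} contains that theorem.
\end{rmk}

\subsection{Continuous time RWRE}

An environment now consists of jump rates $\omega_t(x,e)\in(0,\infty)$, for $x\in\Z^d$ and $e\in U$, which are c\`adl\`ag functions of $t\ge0$. At time $t$ the walk jumps from $x$ to $x+e$ at rate $\omega_t(x,e)$. No uniform bound on the rates is imposed. The remaining notation and the stationarity assumption carry over with real times. Let $\lambda(\omega):=\sum_{e\in U}\omega_0(0,e)$. The next statement is \cite[Theorem 1.2]{DGR-18}.

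\begin{theorem}\label{continuous}
Let $\P$ be balanced and let $\{\theta_{s,e}:s>0,\ e\in U\}$ be ergodic. Suppose that
\begin{equation}\label{moment-c}
\E\left[\frac{1+\lambda^{d+1}}{V(\omega_0(0,\cdot))}\right]<\infty .
\end{equation}
Then the walk almost surely does not explode, and the following hold.
\begin{itemize}
\item[(i)] There is exactly one probability measure $\nu\ll\P$ which is invariant for $\bar\omega_t:=\theta_{t,X_t}\omega$.
\item[(ii)] The matrix \eqref{cov} is finite and non-degenerate. For $\P$-almost every $\omega$, under $P_\omega$, the process $X_{t\cdot}/\sqrt t$ converges in law in $D([0,\infty);\R^d)$, as $t\to\infty$, to a Brownian motion with this covariance matrix.
\end{itemize}
\end{theorem}

\subsection{Organization of the article}

Section~\ref{tools} recalls Kozlov's theorem, with its proof, and states the coupling inequality. Theorem~\ref{discrete} is deduced in Section~\ref{proof-discrete}, and the coupling inequality is proved in Section~\ref{proof-coupling}. Section~\ref{proof-continuous} derives Theorem~\ref{continuous} from the same inequality.

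In comparison with \cite{DGR-18}, we need no contact sets, polar bodies or Mahler inequality, no periodic approximation, no iteration over exit times and no multiparameter ergodic theorem. The case $k>1$ needs no separate treatment, and continuous time needs no time change.

Besides Birkhoff's theorem and basic measure and martingale theory, we use two textbook results.
\begin{itemize}
\item \emph{The Dunford--Pettis theorem.} Let $\nu_N$ be probability measures such that $\sup_N\nu_N(B)\to0$ as $\P(B)\to0$. Then there is a probability measure $\nu\ll\P$ such that, along a subsequence, $\int g\dd\nu_N\to\int g\dd\nu$ for all bounded measurable $g$.
\item \emph{The martingale invariance principle} \cite[Theorem 7.1.4]{EK-86}. Let $X$ be a local martingale in $\R^d$, in discrete or continuous time, with $X_0=0$ and uniformly bounded jumps. Suppose that its predictable covariation satisfies $\langle X\rangle_t/t\to A$ almost surely, with $A$ deterministic. Then $X_{t\cdot}/\sqrt t$ converges in law to a Brownian motion with covariance matrix $A$.
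\end{itemize}
We put $\ell:=\max_{e\in U}|e|$. Constants $C$ depend only on $d$, $U$, $k$ and $\P$.

\section{Two tools}\label{tools}

\subsection{Kozlov's theorem}

The following result goes back to Kozlov \cite{Ko-85}; see also \cite[Lecture 1]{BS-02} and \cite[Theorem 2.1]{DGR-18}. We include the standard argument for completeness. Time is discrete here.

\begin{theorem}\label{kozlov}
Let $\{\theta_{1,e}:e\in U\}$ be ergodic, and let $\nu\ll\P$ be an invariant probability measure for the environmental process. Then for every $g\in L^1(\nu)$,
\begin{equation}\label{lln}
\frac1N\sum_{n<N}g(\bar\omega_n)\longrightarrow\int g\dd\nu\qquad P\text{-a.s.}
\end{equation}
In particular, there is at most one such $\nu$.
\end{theorem}

\begin{proof}
We first note that, for bounded measurable $h$,
\begin{equation}\label{constant}
h\circ\theta_{1,e}\le h\quad\P\text{-a.s. for all }e\in U\qquad\Longrightarrow\qquad h\text{ is $\P$-a.s. constant.}
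\end{equation}
Indeed, by stationarity these inequalities are almost sure equalities. Let $S$ be the countable commutative semigroup generated by the $\theta_{1,e}$. Then $\sup_{\sigma\in S}\inf_{\sigma'\in S}h\circ\sigma\sigma'$ is an exactly invariant version of $h$, and ergodicity applies to its level sets.

Let $B:=\{\mathrm d\nu/\mathrm d\P=0\}$. Since $P_\nu(\bar\omega_1\in B)=\nu(B)=0$ and $P_\omega(X_1=e)>0$, we have $1_B\circ\theta_{1,e}\le1_B$ $\P$-a.s. for each $e\in U$. As $\P(B)<1$, \eqref{constant} gives $\P(B)=0$. So $\nu$ is equivalent to $\P$.

The map $\Theta(\omega,X):=(\bar\omega_1,X_{1+\cdot}-X_1)$ preserves $P_\nu$. Let $G$ be bounded and $\Theta$-invariant, and put $h(\omega):=E_\omega[G]$. By the Markov property,
\[
h(\bar\omega_n)=E_\nu[G\mid\omega,X_0,\dots,X_n]\longrightarrow G\qquad\text{in }L^1(P_\nu).
\]
But $E_\nu|h(\bar\omega_n)-G|$ does not depend on $n$, so $G=h(\omega)=h(\bar\omega_1)$ almost surely. Hence $h\circ\theta_{1,e}=h$ $\P$-a.s. for each $e\in U$, and $G$ is almost surely constant by \eqref{constant}. Thus $\Theta$ is ergodic. Birkhoff's theorem gives \eqref{lln} under $P_\nu$, and therefore under the equivalent measure $P$.
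\end{proof}

\subsection{A coupling inequality for balanced steps}

For a finitely supported probability $\mu$ on $\Z^d$, define its \emph{maximal covariance}
\[
M(\mu):=\sup\bE[Z\cdot Y].
\]
The supremum is over all couplings in which $Z$ has law $\mu$ and $Y$ is uniform on $[-\frac12,\frac12]^d$. The independent coupling and the bound $|Y|\le\sqrt d$ show that
\begin{equation}\label{trivial}
0\le M(\mu)\le\sqrt d\,\sum_x|x|\,\mu(x).
\end{equation}

This functional is standard in optimal transport, and it is known that a martingale step cannot decrease it; see Carlier \cite{C-08} and Wiesel and Zhang \cite{WZ-22}. What we add is a lower bound on the increase.

\begin{theorem}\label{coupling}
Let $\mu$ be a finitely supported probability on $\Z^d$. For each $x$ in its support, let $q_x$ be a finitely supported balanced probability on $\Z^d$, and put $\mu'(y):=\sum_x\mu(x)q_x(y-x)$. Then
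\[
M(\mu')-M(\mu)\ \ge\ \frac1{32d}\sum_x\mu(x)^{1+1/d}\,V(q_x)^{1/d}.
\]
\end{theorem}

\begin{rmk}
Summed over time, Theorem~\ref{coupling} gives a weighted $L^{1+1/d}$ bound on the heat kernel. Bounds of this kind are the dual form of the parabolic maximum principle of Krylov \cite{Kr-76}, whose discrete versions appear in \cite{KT-98,DGR-18}. The dual viewpoint is used by Fabes and Stroock \cite{FS-84}. Serre \cite{S-18} obtains related determinant estimates in the continuum from Brenier's map onto a uniform measure. The recent note \cite{LMMNSZ-26} presents a heat flow proof of the dual estimate for uniformly elliptic differential operators, with an exponent that depends on the ellipticity ratio. None of these results is used below, nor is any theorem on optimal transport.
\end{rmk}

\section{Proof of the discrete time QCLT (Theorem~\ref{discrete})}\label{proof-discrete}

Fix $k$ as in \eqref{moment}. Put $v(\omega):=V(p_k^\omega)$ and, for measurable $g\ge0$,
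\begin{equation}\label{norm}
\norm g_v:=\E\bigl[g^{d+1}/v\bigr]^{1/(d+1)}.
\end{equation}

\noindent\emph{Step 1.} We bound the heat kernel. For almost every $\omega$ the walk is a martingale, so $E_\omega|X_n|^2\le\ell^2n$. By \eqref{trivial}, $0\le M(p_n)\le C\sqrt n$. Apply Theorem~\ref{coupling} with $\mu=p_n$ and $q_x=p_k^{\theta_{n,x}\omega}$. These $q_x$ are balanced, and $\mu'=p_{n+k}$. Summing over $0\le n<N$ gives
\begin{equation}\label{kernel}
\sum_{n<N}\sum_xp_n(x)^{1+1/d}\,v(\theta_{n,x}\omega)^{1/d}
\le32d\sum_{n<N}\bigl(M(p_{n+k})-M(p_n)\bigr)
\le32d\sum_{n=N}^{N+k-1}M(p_n)\le C\sqrt N .
\end{equation}

\noindent\emph{Step 2.} We construct $\nu$ by Krylov--Bogolyubov averaging. Let
\[
\nu_N(B):=\frac1N\sum_{n<N}P(\bar\omega_n\in B)=\frac1N\,\E\sum_{n<N}\sum_xp_n(x)1_B(\theta_{n,x}\omega).
\]
Let $K\ge1$ and $r:=K\sqrt N$. Write $p_ng=(p_nv^{1/(d+1)})(gv^{-1/(d+1)})$, and apply H\"older's inequality in the variables $(\omega,n,x)$ with exponents $(d+1)/d$ and $d+1$. The first factor is controlled by \eqref{kernel} and the second by stationarity:
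\begin{equation}\label{holder}
\E\sum_{n<N}\sum_{|x|\le r}p_n(x)g(\theta_{n,x}\omega)
\le\bigl(C\sqrt N\bigr)^{\frac d{d+1}}\bigl(N(3r)^d\bigr)^{\frac1{d+1}}\norm g_v
\le CKN\norm g_v .
\end{equation}
By Chebyshev's inequality, $P(|X_n|>r)\le\ell^2/K^2$ for $n<N$. Taking $g=1_B$, we obtain
\begin{equation}\label{ui}
\sup_N\nu_N(B)\le CK\norm{1_B}_v+\ell^2/K^2\qquad\text{for all }K\ge1 .
\end{equation}
Since $1/v$ is integrable, $\norm{1_B}_v\to0$ as $\P(B)\to0$. As $K$ is arbitrary, also $\sup_N\nu_N(B)\to0$. The Dunford--Pettis theorem provides a subsequential limit $\nu\ll\P$.

For bounded measurable $g$, put $Rg(\omega):=E_\omega[g(\bar\omega_1)]$. Then
\[
\Bigl|\int Rg\dd\nu_N-\int g\dd\nu_N\Bigr|=\frac1N\bigl|E[g(\bar\omega_N)-g(\bar\omega_0)]\bigr|\le\frac2N\sup|g| ,
\]
so $\nu$ is invariant. It is unique by Theorem~\ref{kozlov}. This proves (i).

\medskip
\noindent\emph{Step 3.} By \eqref{lln} and Fubini's theorem, for $\P$-almost every $\omega$,
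\[
\frac{\langle X\rangle_N}N=\frac1N\sum_{n<N}\sum_{e\in U}ee^{\mathsf T}\,\omega_n(X_n,e)\longrightarrow A\qquad P_\omega\text{-a.s.}
\]
The matrix $A$ is positive definite, because $U$ spans $\R^d$ and every $\omega_0(0,e)$ is positive. The martingale invariance principle gives (ii).\qed

\section{Proof of the coupling inequality (Theorem~\ref{coupling})}\label{proof-coupling}

We begin with a single site. A random vector with bounded density must fluctuate in some direction, and we bias the step according to the sign of that fluctuation.

\begin{lemma}\label{site}
Let $q$ be a finitely supported balanced probability on $\Z^d$. Let $m>0$, and let $Y$ be a bounded random vector in $\R^d$ with density at most $1/m$. Then $Y$ can be coupled with a random vector $\xi$ of law $q$ so that
\[
\bE[\xi\cdot Y]\ge\frac1{32d}\bigl(mV(q)\bigr)^{1/d}.
\]
\end{lemma}

\begin{proof}
Since $q$ has mean zero, we may translate $Y$ so that $\bE Y=0$. If $V(q)=0$, the independent coupling works. So assume $V(q)>0$.

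Among the vectors $q(z)z$, choose $w_1,\dots,w_d$ maximizing $\Delta:=|\det(w_1,\dots,w_d)|$. By Cramer's rule, every $q(z)z$ has coordinates in $[-1,1]$ in this basis. Hence $V(q)\le2^d\Delta$. The set $\{y:\max_i|w_i\cdot y|\le s\}$ has volume $(2s)^d/\Delta$. So for $s:=\frac18(mV(q))^{1/d}$,
\[
\bP\Bigl(\max_i|w_i\cdot Y|\le s\Bigr)\le\frac{(2s)^d}{m\Delta}\le\frac{(4s)^d}{mV(q)}\le\frac12 .
\]
Therefore $\sum_i\bE|w_i\cdot Y|\ge s/2$, and one of the $w_i$, say $w=q(z)z$, satisfies
\[
\bE(w\cdot Y)^+=\tfrac12\bE|w\cdot Y|\ge\frac s{4d}.
\]

Let $\psi:=1_{\{w\cdot Y>0\}}-\bP(w\cdot Y>0)$. Given $Y$, sample $\xi$ from
\[
q+\psi\,q(z)\,(\delta_z-q).
\]
This is a probability, since $|\psi|\le1$: its total mass is $1$, its mass at $z$ is $q(z)(1+\psi(1-q(z)))\ge0$, and its mass at $z'\ne z$ is $q(z')(1-\psi q(z))\ge0$. As $\bE\psi=0$, the law of $\xi$ is $q$. As $q$ is balanced, $\bE[\xi\mid Y]=\psi w$. Hence
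\[
\bE[\xi\cdot Y]=\bE[\psi\,w\cdot Y]=\bE(w\cdot Y)^+\ge\frac s{4d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coupling}]
Take any coupling $(Z,Y)$ from the definition of $M(\mu)$. For $\mu(x)>0$ and Borel $D\subset\R^d$,
\[
\bP(Y\in D\mid Z=x)\le\frac{\bP(Y\in D)}{\mu(x)}\le\frac{|D|}{\mu(x)} .
\]
So, conditionally on $Z=x$, Lemma~\ref{site} applies with $m=\mu(x)$ and produces a step $\xi$ of law $q_x$. Then $Z+\xi$ has law $\mu'$, and the law of $Y$ is unchanged. Thus
\[
M(\mu')\ge\bE[(Z+\xi)\cdot Y]\ge\bE[Z\cdot Y]+\frac1{32d}\sum_x\mu(x)\bigl(\mu(x)V(q_x)\bigr)^{1/d}.
\]
Now take the supremum over the couplings $(Z,Y)$.
\end{proof}

The proof of Theorem~\ref{discrete} is now complete.

\section{Proof of the continuous time QCLT (Theorem~\ref{continuous})}\label{proof-continuous}

Since the rates are unbounded, we have no a priori diffusive bound. We therefore stop the walk when it leaves a ball, and use the resulting heat kernel estimate to control the exit time.

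Put $v(\omega):=V(\omega_0(0,\cdot))$ and define $\norm\cdot_v$ by \eqref{norm}. Condition \eqref{moment-c} says that $\norm1_v$ and $\norm\lambda_v$ are finite. By right continuity, almost every $\omega$ is balanced at all times and sites simultaneously. For $r\ge1$ let $\tau_r:=\inf\{t:|X_t|>r\}$. Each rate is locally bounded in time. So for such $\omega$ the stopped walk $X_{t\wedge\tau_r}$ is a well-defined finite-state Markov chain, and a martingale bounded by $r+\ell$. Let $\mu_t$ be its law under $P_\omega$.

\medskip
\noindent\emph{Step 1.} We prove the analogue of \eqref{holder}. Let $q_x^{t,s}$ be the law of the displacement of the stopped chain during $[t,t+s]$, started from $x$ at time $t$. It is balanced, so $t\mapsto M(\mu_t)$ is non-decreasing by Theorem~\ref{coupling}.

For $|x|\le r$ and $z\ne0$, right continuity of the rates gives $q_x^{t,s}(z)/s\to\omega_t(x,z)$ as $s\downarrow0$. The volume of the convex hull of a fixed finite number of points is continuous in these points and homogeneous of degree $d$. Hence $V(q_x^{t,s})^{1/d}/s\to v(\theta_{t,x}\omega)^{1/d}$. Theorem~\ref{coupling} now shows that
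\[
\frac{\mathrm d}{\mathrm dt}M(\mu_t)\ge\frac1{32d}\sum_{|x|\le r}\mu_t(x)^{1+1/d}\,v(\theta_{t,x}\omega)^{1/d}
\]
wherever the derivative exists. A non-decreasing function is differentiable almost everywhere, and the integral of its derivative is at most its increment. So \eqref{trivial} yields
\[
\int_0^T\sum_{|x|\le r}\mu_t(x)^{1+1/d}\,v(\theta_{t,x}\omega)^{1/d}\dd t\le Cr .
\]
From now on $K,T\ge1$ and $r=K\sqrt T$. H\"older's inequality, used as in \eqref{holder}, gives for $g\ge0$
\begin{equation}\label{holder-c}
E\int_0^{T\wedge\tau_r}g(\bar\omega_t)\dd t
\le(Cr)^{\frac d{d+1}}\bigl(T(3r)^d\bigr)^{\frac1{d+1}}\norm g_v
\le CK^{\frac{2d}{d+1}}\,T\,\norm g_v .
\end{equation}

\noindent\emph{Step 2.} We control the exit time. By the martingale property and \eqref{holder-c} with $g=\lambda$,
\begin{equation}\label{exit}
P(\tau_r\le T)\le\frac{E|X_{T\wedge\tau_r}|^2}{r^2}
\le\frac{\ell^2}{r^2}\,E\int_0^{T\wedge\tau_r}\lambda(\bar\omega_t)\dd t
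\le CK^{-\frac2{d+1}} .
\end{equation}
Letting $K\to\infty$ shows that the walk does not explode, $P$-almost surely. Since $X_t$ takes countably many values, the law of $\bar\omega_t$ under $P$ is absolutely continuous with respect to $\P$. The null set of explosive environments can therefore be ignored.

\medskip
\noindent\emph{Step 3.} We construct $\nu$. Let $\nu_T(B):=T^{-1}\int_0^TP(\bar\omega_t\in B)\dd t$. By \eqref{holder-c} and \eqref{exit},
\[
\sup_{T\ge1}\nu_T(B)\le CK^2\norm{1_B}_v+CK^{-\frac2{d+1}}\qquad\text{for all }K\ge1 .
\]
As after \eqref{ui}, there is a limit $\nu\ll\P$ along a sequence $T\to\infty$. It is invariant, because $R_sg(\omega):=E_\omega[g(\bar\omega_s)]$ satisfies $|\int(R_sg-g)\dd\nu_T|\le2s\sup|g|/T$.

\medskip
\noindent\emph{Step 4.} We check that Theorem~\ref{kozlov} holds in continuous time, starting with \eqref{constant}. Let $h$ be bounded, with $h\circ\theta_{s,e}\le h$ almost surely for each $s>0$ and $e\in U$. Consider
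\[
H:=\{(t,x)\in[0,\infty)\times\Z^d:h\circ\theta_{t,x}=h\ \ \P\text{-a.s.}\}.
\]
By stationarity, $H$ contains $(0,\infty)\times U$ and is closed under sums, and under differences whose time coordinate is non-negative. Hence $H\supset[0,\infty)\times\Lambda$, where $\Lambda$ is the group generated by $U$. By Fubini's theorem,
\[
\sup_{x\in\Lambda}\ \limsup_{T\to\infty}\frac1T\int_0^Th\circ\theta_{t,x}\dd t
\]
is a version of $h$. It is exactly invariant under every $\theta_{s,e}$, so $h$ is almost surely constant.

Moreover $P_\omega(X_s=e)>0$ for all $s>0$ and $e\in U$. The other two paragraphs of the proof of Theorem~\ref{kozlov} therefore apply with time $1$ replaced by each $s>0$, and with $\Theta$ replaced by the semiflow $\Theta_s(\omega,X):=(\bar\omega_s,X_{s+\cdot}-X_s)$. Thus, for every invariant probability $\nu\ll\P$ and every $g\in L^1(\nu)$,
\begin{equation}\label{lln-c}
\frac1T\int_0^Tg(\bar\omega_t)\dd t\longrightarrow\int g\dd\nu\qquad P\text{-a.s.}
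\end{equation}
In particular $\nu$ is unique, which proves (i).

\medskip
\noindent\emph{Step 5.} We show that $\lambda\in L^1(\nu)$ and conclude. Fix $K$ so that the right side of \eqref{exit} is at most $1/2$. For bounded $g\ge0$, the convergence \eqref{lln-c} holds in $L^1(P)$. So by \eqref{holder-c},
\[
\frac12\int g\dd\nu\le\limsup_{T\to\infty}E\Bigl[1_{\{\tau_r>T\}}\frac1T\int_0^Tg(\bar\omega_t)\dd t\Bigr]\le C\norm g_v .
\]
By monotone convergence, $\int\lambda\dd\nu\le C\norm\lambda_v<\infty$. Hence $A$ is finite, and it is positive definite as before. For almost every $\omega$, the walk is a local martingale with jumps bounded by $\ell$, and \eqref{lln-c} gives
\[
\frac{\langle X\rangle_T}T=\frac1T\int_0^T\sum_{e\in U}ee^{\mathsf T}\,\omega_t(X_t,e)\dd t\longrightarrow A\qquad P_\omega\text{-a.s.}
\]
The martingale invariance principle gives (ii).\qed

\end{document}
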